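\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newtheorem{Ex}[The]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf K\"ahler Criteria for Higher-Dimensional Pluriclosed Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} We extend to compact pluriclosed manifolds of every dimension the K\"ahler criterion conjectured by Kodaira for surfaces and recently obtained for threefolds by Ren and Tang. The sum of the Aeppli numbers $h^{p,\,0}_A$ over the odd $p<n$ bounds the number of twisted holomorphic forms of odd degree, and equality holds exactly when the manifold is K\"ahler. We then derive criteria that only involve Bott-Chern and Aeppli numbers. For instance, a simply connected pluriclosed fourfold is K\"ahler if and only if $h^{1,\,0}_A=0$. As applications, we treat irregular fourfolds, holomorphic symplectic manifolds and non-K\"ahler Calabi-Yau manifolds.}

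\vspace{2ex}

\section{Introduction}\label{section:Introduction}

In this paper, we address the problem of recognising the {\bf K\"ahler} manifolds among the compact {\bf pluriclosed} manifolds of dimension $n\geq 4$ from their forms of bidegree $(p,\,0)$.

All manifolds will be connected. Recall that a Hermitian metric $\omega$ is {\it pluriclosed} (or {\it SKT}) if $\del\delbar\omega=0$. A manifold is called pluriclosed if it carries such a metric. Every compact complex surface is pluriclosed by [Gau77]. Kodaira conjectured that it is K\"ahler if and only if $b_1$ is even. This was proved through the classification of surfaces, the last cases being settled in [Miy74] and [Siu83], and later directly in [Buc99] and [Lam99]. In terms of the Aeppli and Bott-Chern numbers, Kodaira's condition reads
\begin{equation}\label{eqn:degree-one}h^{1,\,0}_A(X)=h^{1,\,0}_{BC}(X).\end{equation}

On a pluriclosed threefold, Chiose and R\u{a}sdeaconu [CR23] showed that the two sides of (\ref{eqn:degree-one}) differ by at most one. Ren and Tang [RT26] proved that (\ref{eqn:degree-one}) again characterises the K\"ahler case. Their argument rests on intersection pairings that are specific to dimension $3$. In higher dimensions these pairings involve powers of $\omega$, which need not be $\del\delbar$-closed (see [RT26, $\S.1.3$] and [CZ26a, $\S.1$]).

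The criteria known in arbitrary dimension are of a different kind. A pluriclosed manifold is K\"ahler if it also has a balanced metric ([CZ26a], [CM26]), or if its metric is Hermitian-symplectic, or if the metrics in one Aeppli class have bounded mass ([CZ26b]). The last two results will serve as the final step in our proofs.

\vspace{2ex}

(I)\, Our first result holds on every compact pluriclosed manifold. It uses the following notion.

\begin{Def}\label{Def:twisted} Let $\omega$ be a pluriclosed metric on a compact complex manifold $X$ with $\dim_\C X=n$. For $0\leq m\leq n$, let $\Tc^m(\omega)$ be the vector space of sums $\psi=\psi_m+\psi_{m-2}+\psi_{m-4}+\dots$ of forms $\psi_p\in C^\infty_{p,\,0}(X)$ such that
\begin{equation}\label{eqn:twisted}\del\psi_p=0 \hspace{3ex}\mbox{and}\hspace{3ex} \delbar\psi_p+\del\omega\wedge\psi_{p-2}=0, \hspace{5ex} p=m,\,m-2,\,\dots,\end{equation}
where $\psi_p=0$ for $p<0$. We call its elements {\bf twisted holomorphic forms}. We put
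$$k(\omega):=\dim_\C\Tc^{s}(\omega),\hspace{3ex}\mbox{where $s$ is the largest odd integer smaller than $n$.}$$
\end{Def}

The lowest non-zero component of a twisted holomorphic form is a closed holomorphic form, so these spaces are finite-dimensional.

\begin{The}\label{The:main} Let $\omega$ be a {\bf pluriclosed} metric on a compact complex manifold $X$ with $\dim_\C X=n\geq 2$. Then
\begin{equation}\label{eqn:main}k(\omega)\ \leq\sum\limits_{p\ \mathrm{odd},\ p<n}h^{p,\,0}_A(X),\end{equation}
and equality holds if and only if $X$ is {\bf K\"ahler}.
\end{The}

For $n=2$ and $n=3$ we have $k(\omega)=h^{1,\,0}_{BC}(X)$, so equality in (\ref{eqn:main}) is condition (\ref{eqn:degree-one}). Thus the criteria of Kodaira and of Ren-Tang are the first two cases of Theorem \ref{The:main}.

\vspace{2ex}

(II)\, We next give criteria in which the metric does not appear.

\begin{The}\label{The:numerical} Let $X$ be a compact {\bf pluriclosed} manifold with $\dim_\C X=n\geq 3$. Suppose that $X$ has no non-zero closed holomorphic $p$-form with $p$ odd and $p\leq n-3$. Then $X$ is {\bf K\"ahler} if and only if
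$$h^{p,\,0}_A(X)=h^{p,\,0}_{BC}(X)\hspace{3ex}\mbox{for all odd}\hspace{1ex} p\leq n-2.$$
\end{The}

The hypothesis on holomorphic forms is empty when $n=3$. When $n=4$ or $n=5$, it holds as soon as $b_1(X)\leq 1$, in particular when $X$ is simply connected. In dimension $4$, we can also allow holomorphic $1$-forms.

\begin{The}\label{The:fourfolds} Let $X$ be a compact {\bf pluriclosed fourfold} and let $q=h^{1,\,0}_{BC}(X)$.

\vspace{1ex}

(i)\, If $q=0$, then $X$ is {\bf K\"ahler} if and only if $h^{1,\,0}_A(X)=0$.

\vspace{1ex}

(ii)\, If $q\geq 3$, then $X$ is {\bf K\"ahler} if and only if $h^{p,\,0}_A(X)=h^{p,\,0}_{BC}(X)$ for $p=1,2$.
\end{The}

We do not prove that (\ref{eqn:degree-one}) alone suffices on every pluriclosed manifold of dimension $n\geq 4$. This stronger statement is obtained here only for the fourfolds in (i). In particular, for fourfolds with $q\in\{1,\,2\}$ our general criterion is the one in Theorem \ref{The:main}.

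The proofs combine two ideas. The first comes from [RT26], where the equation $\del\delbar u=\del\omega$ is solved on a threefold by counting the solutions of an elliptic system containing an auxiliary function, which is then shown to be constant. The second is to work with $e^\omega$ and with forms of mixed degree instead of a single power of $\omega$. This leads to the $L^2$ identity of $\S.$\ref{section:twisted}, a special case of the K\"ahler-type identities found by Cavalcanti [Cav12] for SKT manifolds (see also [Bis89]). In $\S.$\ref{section:criteria} we truncate the operator in this identity and remove harmonic forms from its domain. The identity survives, while the index and the unwanted part of the kernel together are controlled by the Aeppli numbers.

\vspace{2ex}

(III)\, Lastly, $\S.$\ref{section:examples} contains the proof of Theorem \ref{The:fourfolds}, two examples and the following applications.

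\begin{Prop}\label{Prop:applications} Let $X$ be a compact {\bf pluriclosed} manifold with $\dim_\C X=n$.

\vspace{1ex}

(i)\, If $n\geq 3$ and $H^p(X,\,\Oc_X)=H^0(X,\,\Omega^{p+1}_X)=0$ for all odd $p\leq n-2$, then $X$ is {\bf projective}.

\vspace{1ex}

(ii)\, If $X$ is {\bf holomorphic symplectic} and $H^1(X,\,\Oc_X)=0$, then $X$ is {\bf K\"ahler}.
\end{Prop}

Part (ii) is a higher-dimensional analogue of Siu's theorem [Siu83] on K3 surfaces.

\section{Background and preliminaries}\label{section:background}

Let $X$ be a compact complex manifold with $\dim_\C X=n$. We collect some elementary facts on $(p,\,0)$-forms and then state the results that we will quote.

\subsection{Cohomology in bidegree $(p,\,0)$}

The Bott-Chern group $H^{p,\,0}_{BC}(X)$ is the space of closed holomorphic $p$-forms, while the Aeppli group is
$$H^{p,\,0}_A(X)=\frac{\{u\in C^\infty_{p,\,0}(X)\,\mid\,\del\delbar u=0\}}{\del\, C^\infty_{p-1,\,0}(X)}.$$
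When $X$ is K\"ahler, the $\del\delbar$-lemma shows that they are isomorphic. We write $h^{0,\,p}=\dim H^p(X,\,\Oc_X)$. We denote by $e^p$ the dimension of the space of holomorphic $p$-forms that are $\del$-exact.

\begin{Lem}\label{Lem:Aeppli} For every $p$, we have $h^{p,\,0}_A=h^{0,\,p}+e^{p+1}$.\end{Lem}

\noindent{\it Proof.} The map $[u]_A\mapsto\del u$ sends $H^{p,\,0}_A(X)$ onto the space of $\del$-exact holomorphic $(p+1)$-forms. Its kernel is $\ker\del/\im\del$ in bidegree $(p,\,0)$, which is conjugate to $H^{0,\,p}_{\delbar}(X)$. \hfill $\Box$

\vspace{2ex}

Given a Hermitian metric, Hodge theory for $\del$ provides the $L^2$-orthogonal splitting
\begin{equation}\label{eqn:Hodge}C^\infty_{p,\,0}(X)=\Hc^p\oplus\im\del\oplus\im\del^\star,\hspace{3ex}\mbox{where}\hspace{1ex}\Hc^p:=\ker\del\cap\ker\del^\star\hspace{1ex}\mbox{and}\hspace{1ex}\dim\Hc^p=h^{0,\,p}.\end{equation}

The next lemma is standard (cf. [RT26]).

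\begin{Lem}\label{Lem:no-current} Suppose that (\ref{eqn:degree-one}) holds. Let $T$ be a {\bf $d$-closed} positive $(1,\,1)$-current that vanishes on all smooth $d$-closed $(n-1,\,n-1)$-forms. Then $T=0$.\end{Lem}

\noindent{\it Proof.} The map $H^{1,\,0}_{BC}(X)\to H^{1,\,0}_A(X)$ is injective because pluriharmonic functions on $X$ are constant. By (\ref{eqn:degree-one}), it is bijective.

Write $T=F+i\del\delbar\varphi$ with $F$ smooth, real and $d$-closed. The duality between $H^{1,\,1}_A(X)$ and $H^{n-1,\,n-1}_{BC}(X)$ (see [Sch07]) gives $F=\delbar u+\del\bar u$ for some $u\in C^\infty_{1,\,0}(X)$. Since $dF=0$, we have $\del\delbar u=0$. Hence $u=a+\del f$ with $a$ closed and holomorphic, so $F$ is $\del\delbar$-exact. Thus $T$ has a global plurisubharmonic potential, which must be constant. \hfill $\Box$

\subsection{Brief review of results on pluriclosed metrics and currents}

A Hermitian metric $\omega$ is {\bf Hermitian-symplectic} ([ST10]) if $\omega+\sigma+\bar\sigma$ is $d$-closed for some $\sigma\in C^\infty_{2,\,0}(X)$. For any pluriclosed metric $\omega$, we put
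$${\cal P}(\omega):=\{\omega'=\omega+\delbar u+\del\bar u\,\mid\,u\in C^\infty_{1,\,0}(X),\ \omega'>0\}.$$

\begin{The}[Chen-Zheng {[CZ26b]}]\label{The:CZ} Let $\omega$ be a pluriclosed metric on a compact complex manifold $X$. Then $X$ is {\bf K\"ahler} under either of the following assumptions:

\vspace{1ex}

(a)\, $\omega$ is Hermitian-symplectic;

\vspace{1ex}

(b)\, the masses $\int_X\omega'\wedge\omega^{n-1}$ are bounded as $\omega'$ ranges over ${\cal P}(\omega)$.
\end{The}

The following support theorem is only needed for (ii) of Theorem \ref{The:fourfolds}.

\begin{The}[{[AB92], see also [Bas94]}]\label{The:support} A positive $\del\delbar$-closed $(1,\,1)$-current on a compact complex manifold whose support lies in a proper analytic subset is an effective real divisor, possibly zero. In particular, it is $d$-closed.\end{The}

\section{Twisted holomorphic forms on pluriclosed manifolds}\label{section:twisted}

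From now on, $\omega$ is a pluriclosed metric on $X$. We put $\omega_j:=\omega^j/j!$ for $j\geq 0$, $\omega_j:=0$ for $j<0$ and $e^\omega:=\sum_j\omega_j$. Pointwise inner products are normalised so that the monomials $dz_I\wedge d\bar z_J$ are orthonormal at a point where $\omega=i\sum dz_j\wedge d\bar z_j$. The volume form is $\omega_n$ and $\Lambda$ is the adjoint of $\omega\wedge\cdot$. The integral of a form of mixed degree is that of its component of degree $2n$.

The $3$-form $\del\omega$ is $d$-closed and $\del\omega\wedge\del\omega=0$. Therefore, the operator
$$d_\omega:=d+\del\omega\wedge\cdot$$
satisfies $d_\omega^2=0$. Since $d(e^\omega)=(\del\omega+\delbar\omega)\wedge e^\omega$, for all forms $A$ and $B$ we have
\begin{equation}\label{eqn:Leibniz}d\big(e^\omega\wedge A\wedge\overline B\big)=e^\omega\wedge\big(d_\omega A\wedge\overline B+(-1)^{\deg A}\,A\wedge\overline{d_\omega B}\big).\end{equation}

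Let $\psi=\sum_p\psi_p$ be a sum of $(p,\,0)$-forms whose degrees all have the same parity. Then
\begin{equation}\label{eqn:d-omega-psi}d_\omega\psi=\del\psi+E(\psi),\hspace{3ex}\mbox{where}\hspace{2ex}E(\psi)=\sum_pE_p(\psi),\hspace{2ex}E_p(\psi):=\delbar\psi_p+\del\omega\wedge\psi_{p-2}\in C^\infty_{p,\,1}(X).\end{equation}
We first compute the pairing in (\ref{eqn:Leibniz}) on forms of this shape.

\begin{Lem}\label{Lem:pointwise} Fix $r\in\{0,\,1\}$. Let $Z=x+E$ and $Z'=x'+E'$, where $x,x'$ are sums of $(p-1,\,0)$-forms and $E,E'$ are sums of $(p,\,1)$-forms, with $p\equiv r$ mod $2$. Then the component of degree $2n$ of $i^{1-r}\,e^\omega\wedge Z\wedge\overline{Z'}$ equals
\begin{equation}\label{eqn:pointwise}\Big(\langle x+\Lambda E,\,x'+\Lambda E'\rangle-\langle E,\,E'\rangle\Big)\,\omega_n.\end{equation}
Moreover, $|\Lambda E|=|E|$ if $E$ has bidegree $(n,\,1)$.
\end{Lem}

\noindent{\it Proof.} For bidegree reasons, terms with different values of $p$ contribute to neither side. So we may assume that a single $p$ occurs. Note that $i^{1-r}=i^{(p-1)^2}$.

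Put $N=n-p+1$. Write the Lefschetz decompositions $E=E^0+\omega\wedge y$ and $E'=E'^0+\omega\wedge y'$, where $E^0,E'^0$ are primitive and $y,y'$ have bidegree $(p-1,\,0)$. We have
$$\Lambda E=Ny,\hspace{3ex}\langle E,\,E'\rangle=\langle E^0,\,E'^0\rangle+N\langle y,\,y'\rangle,\hspace{3ex}E^0\wedge\omega_{n-p}=0,$$
and similarly for $E'$. If $p=n$, then $E^0=0$ and $N=1$, which proves the last claim.

The pointwise Hodge-Riemann relations read
$$i^{(p-1)^2}\,v\wedge\overline{v'}\wedge\omega_{N}=\langle v,\,v'\rangle\,\omega_n,\hspace{5ex}i^{(p-1)^2}\,E^0\wedge\overline{E'^0}\wedge\omega_{N-2}=-\langle E^0,\,E'^0\rangle\,\omega_n,$$
for all $(p-1,\,0)$-forms $v,v'$. Now, $\omega\wedge\omega_{N-1}=N\omega_N$ and $\omega^2\wedge\omega_{N-2}=N(N-1)\,\omega_N$. Hence the component to be computed is $\omega_n$ multiplied by
$$\langle x,\,x'\rangle+N\langle x,\,y'\rangle+N\langle y,\,x'\rangle+N(N-1)\langle y,\,y'\rangle-\langle E^0,\,E'^0\rangle.$$
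This equals $\langle x+Ny,\,x'+Ny'\rangle-\langle E,\,E'\rangle$. \hfill $\Box$

\vspace{2ex}

We can now give a direct proof of the case of Cavalcanti's identities [Cav12] that we need.

\begin{Prop}\label{Prop:identity} For every sum $\psi$ of smooth $(p,\,0)$-forms of degrees of the same parity, we have
\begin{equation}\label{eqn:identity}\|\del\psi+\Lambda E(\psi)\|^2_{L^2}=\|E(\psi)\|^2_{L^2}.\end{equation}
\end{Prop}

\noindent{\it Proof.} Take $A=\psi$ and $B=d_\omega\psi$ in (\ref{eqn:Leibniz}). Since $d_\omega B=0$, Stokes's theorem gives
$$\int_Xe^\omega\wedge d_\omega\psi\wedge\overline{d_\omega\psi}=0.$$
By (\ref{eqn:d-omega-psi}) and Lemma \ref{Lem:pointwise}, this is (\ref{eqn:identity}). \hfill $\Box$

\vspace{2ex}

Formula (\ref{eqn:Leibniz}) has a second consequence, to be used in $\S.$\ref{section:examples}.

\begin{Lem}\label{Lem:mass} Let $\psi=\alpha+\psi_{p+2}+\psi_{p+4}+\dots$ satisfy $d_\omega\psi=0$, where $\alpha\in C^\infty_{p,\,0}(X)$, $\psi_j\in C^\infty_{j,\,0}(X)$ and $p<n$. Then
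$$\sup\limits_{\omega'\in{\cal P}(\omega)}\int_Xi^{p^2}\alpha\wedge\bar\alpha\wedge\omega^{n-p-1}\wedge\omega'<+\infty.$$
\end{Lem}

\noindent{\it Proof.} By (\ref{eqn:Leibniz}), the form $\Phi:=i^{p^2}e^\omega\wedge\psi\wedge\bar\psi$ is $d$-closed. Let $\omega'=\omega+\delbar u+\del\bar u\in{\cal P}(\omega)$. The form $\varphi:=e^{\del u}\wedge\psi$ is a sum of $(j,\,0)$-forms $\varphi_j$ with $j\equiv p$ mod $2$, and $\varphi_p=\alpha$. Stokes's theorem gives
$$\int_X\Phi=\int_Xe^{d(u+\bar u)}\wedge\Phi=\int_Xi^{p^2}e^{\omega'}\wedge\varphi\wedge\bar\varphi=\sum_j\int_Xi^{j^2}\varphi_j\wedge\bar\varphi_j\wedge\frac{(\omega')^{n-j}}{(n-j)!}.$$
Each term of the last sum is non-negative. Hence $\int_Xi^{p^2}\alpha\wedge\bar\alpha\wedge(\omega')^{n-p}$ is bounded on ${\cal P}(\omega)$. Apply this bound to $(\omega+\omega')/2\in{\cal P}(\omega)$ and expand. All the resulting terms are non-negative, so each of them is bounded. \hfill $\Box$

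\section{K\"ahler criteria in arbitrary dimension}\label{section:criteria}

This section contains the proofs of Theorems \ref{The:main} and \ref{The:numerical}. Both follow from a lower bound on the number of holomorphic forms of degree $0$ or $1$ that extend to twisted holomorphic forms.

Fix an integer $m\geq 2$ such that $m\in\{n-2,\,n-1,\,n\}$. Let $r\in\{0,\,1\}$ have the parity of $m$ and put
$$I:=\{r,\,r+2,\dots,m\},\hspace{5ex}J:=\{0,\,1,\dots,m\}\setminus I.$$
Let $\ell_m$ be the rank of the linear map $\Tc^m(\omega)\ni\psi\mapsto\psi_r\in H^{r,\,0}_{BC}(X)$.

\begin{Prop}\label{Prop:index} With the above notation, we have
\begin{equation}\label{eqn:index-bound}\ell_m\ \geq\ h^{0,\,r}-\sum\limits_{p\in J}h^{p,\,0}_A+\begin{cases}\dim\Tc^{m-1}(\omega) & \mbox{if}\hspace{1ex}m\geq n-1,\\ 0 & \mbox{if}\hspace{1ex}m=n-2.\end{cases}\end{equation}
\end{Prop}

\noindent{\it Proof.} Let $V$ be the space of smooth forms $\psi=\sum_{p\in I}\psi_p$, with $\psi_p\in C^\infty_{p,\,0}(X)$, such that
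$$\psi_p\perp\Hc^p\hspace{2ex}\mbox{for}\hspace{1ex}r<p<m\hspace{5ex}\mbox{and}\hspace{5ex}\psi_m\in\im\del.$$
No condition is imposed on $\psi_r$. Let $\overline V$ be the closure of $V$ in the Sobolev space $W^{1,\,2}$ and let $W:=\bigoplus_{p\in J}L^2_{p,\,0}(X)$. We consider the bounded operator
$$P:\overline V\longrightarrow W,\hspace{5ex}(P\psi)_p:=\del\psi_{p-1}+\Lambda E_{p+1}(\psi),\hspace{3ex}p\in J.$$

\vspace{1ex}

$\bullet$ {\it Step 1: $P$ is a Fredholm operator of index $h^{0,\,r}-\sum_{p\in J}h^{0,\,p}$.}

\vspace{1ex}

On any Hermitian manifold, $[\Lambda,\,\delbar]+i\del^\star$ is an operator of order zero ([Dem12, VI, $\S.6$]). Since $\Lambda$ vanishes on $(p,\,0)$-forms, $P$ differs by an operator of order zero from
$$P_0:=\del-i\del^\star:\overline V\longrightarrow W.$$
Note that $P_0$ takes its values in $W$ because $\del\psi_m=0$. By Rellich's lemma, $P-P_0$ is compact. So it suffices to prove the claim for $P_0$.

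We have $\|P_0\psi\|^2=\|\del\psi\|^2+\|\del^\star\psi\|^2$. The only harmonic forms in $V$ are those of $\Hc^r$, and $V$ is orthogonal to all the other spaces $\Hc^p$. The elliptic estimate for the $\del$-Laplacian then shows that $P_0$ has closed range and that $\ker P_0=\Hc^r$.

Now let $p\in J$. The space $V$ contains $\im\del^\star$ in degree $p-1$ and $\im\del$ in degree $p+1$. These are mapped by $P_0$ onto $\im\del$ and $\im\del^\star$ in degree $p$, respectively. By (\ref{eqn:Hodge}), the range of $P_0$ is the orthogonal complement of $\bigoplus_{p\in J}\Hc^p$. This proves the claim.

\vspace{1ex}

$\bullet$ {\it Step 2: $\ker P\subset\Tc^m(\omega)$, and $\psi_p$ is $\del$-exact for every $\psi\in\ker P$ and every $p>r$.}

\vspace{1ex}

Let $\psi\in V$. Since $\del\psi_m=0$, we have
$$\del\psi+\Lambda E(\psi)=P\psi+\Lambda E_{m+2}(\psi),\hspace{3ex}\mbox{where}\hspace{1ex}E_{m+2}(\psi)=\del\omega\wedge\psi_m.$$
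The two terms on the right have no degree in common. If $m\geq n-1$, then $E_{m+2}(\psi)=0$ for bidegree reasons. If $m=n-2$, then $E_{m+2}(\psi)$ has bidegree $(n,\,1)$, so $|\Lambda E_{m+2}(\psi)|=|E_{m+2}(\psi)|$ by Lemma \ref{Lem:pointwise}. In both cases this term cancels from (\ref{eqn:identity}), which becomes
\begin{equation}\label{eqn:truncated}\|P\psi\|^2=\sum\limits_{p\in I}\|E_p(\psi)\|^2.\end{equation}
By continuity, (\ref{eqn:truncated}) holds for all $\psi\in\overline V$.

Suppose that $P\psi=0$. Then $\delbar\psi_p=-\del\omega\wedge\psi_{p-2}$ for all $p\in I$. A $(p,\,0)$-current whose $\delbar$ is smooth is itself smooth, so all the $\psi_p$'s are smooth by induction on $p$. The equation $P\psi=0$ now reads $\del\psi_p=0$ for $p<m$, while $\del\psi_m=0$ holds throughout $\overline V$. Hence $\psi\in\Tc^m(\omega)$. For $p>r$, the form $\psi_p$ is $\del$-closed and orthogonal to $\Hc^p$, so it is $\del$-exact.

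\vspace{1ex}

$\bullet$ {\it Step 3: if $m\geq n-1$, then $\Tc^{m-1}(\omega)\subset W$ is orthogonal to the range of $P$.}

\vspace{1ex}

Let $a\in\Tc^{m-1}(\omega)$ and $\psi\in V$. By (\ref{eqn:twisted}), we have $d_\omega a=\del\omega\wedge a_{m-1}$. Lemma \ref{Lem:pointwise}, applied to $Z=d_\omega\psi$ and $Z'=a$, and formula (\ref{eqn:Leibniz}) give
$$\langle P\psi,\,a\rangle_{L^2}=i^{1-r}\int_Xe^\omega\wedge d_\omega\psi\wedge\bar a=\pm\,i^{1-r}\int_Xe^\omega\wedge\psi\wedge\overline{d_\omega a}.$$

If $m=n$, then $d_\omega a=0$ for bidegree reasons and we are done. If $m=n-1$, then $\overline{d_\omega a}$ has bidegree $(1,\,n)$, so the last integral reduces to $\int_X\psi_{n-1}\wedge\overline{d_\omega a}$. Moreover,
$$\delbar(d_\omega a)=-\del\omega\wedge\delbar a_{n-2}=\del\omega\wedge\del\omega\wedge a_{n-4}=0.$$
Thus $\overline{d_\omega a}$ is $\del$-closed. Since $\psi_{n-1}$ is $\del$-exact, the integral vanishes.

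\vspace{1ex}

$\bullet$ {\it Step 4: conclusion.}

\vspace{1ex}

Let $K_0:=\{\psi\in\ker P\,\mid\,\psi_r=0\}$. By Step 2, the lowest non-zero component of an element of $K_0$ is holomorphic and $\del$-exact. Filtering $K_0$ by the degree of that component, we get $\dim K_0\leq\sum_{p\in J}e^{p+1}$. Together with Step 1, this yields
$$\ell_m\ \geq\ \dim\ker P-\dim K_0\ \geq\ h^{0,\,r}-\sum\limits_{p\in J}\big(h^{0,\,p}+e^{p+1}\big)+\dim\operatorname{coker}P.$$
Inequality (\ref{eqn:index-bound}) follows from Lemma \ref{Lem:Aeppli} and Step 3. \hfill $\Box$

\begin{Cor}\label{Cor:non-Kaehler} Let $\omega$ be a pluriclosed metric on a compact {\bf non-K\"ahler} manifold $X$ with $\dim_\C X=n\geq 2$.

\vspace{1ex}

(i)\, We have $\sum_{p\ \mathrm{odd},\ p<n}h^{p,\,0}_A\geq k(\omega)+1$.

\vspace{1ex}

(ii)\, If $n\geq 3$, then $h^{p,\,0}_A\neq 0$ for some odd $p\leq n-2$.
\end{Cor}

\noindent{\it Proof.} We claim that $\ell_m=0$ whenever $m\geq 2$ is even. Otherwise, some $\psi\in\Tc^m(\omega)$ has $\psi_0=1$. Then $\del\psi_2=0$ and $\delbar\psi_2+\del\omega=0$, so $\omega+\psi_2+\bar\psi_2$ is $d$-closed. By (a) of Theorem \ref{The:CZ}, $X$ would be K\"ahler.

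For even $m$, we have $r=0$ and $h^{0,\,0}=1$, while $J$ consists of the odd integers smaller than $m$. Part (i) is (\ref{eqn:index-bound}) for the even integer $m\in\{n-1,\,n\}$. Part (ii) follows from (i) if $n$ is odd, and from (\ref{eqn:index-bound}) with $m=n-2$ if $n$ is even. \hfill $\Box$

\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:main}.} If $X$ is not K\"ahler, inequality (\ref{eqn:main}) holds and is strict by (i) of Corollary \ref{Cor:non-Kaehler}.

Suppose that $X$ is K\"ahler. The form $\del\omega$ is $d$-closed and $\del$-exact. By the $\del\delbar$-lemma, $\del\omega=\delbar\sigma$ for some $\del$-exact $(2,\,0)$-form $\sigma$. For every sum $a$ of $(p,\,0)$-forms, we then have
$$\del(e^\sigma\wedge a)=e^\sigma\wedge\del a\hspace{3ex}\mbox{and}\hspace{3ex}\delbar(e^\sigma\wedge a)=e^\sigma\wedge(\delbar a+\del\omega\wedge a).$$
Let $s$ be the largest odd integer smaller than $n$. Multiplication by $e^\sigma$, followed by the removal of the terms of degree $>s$, is therefore an isomorphism from $\Tc^s(\omega)$ onto $\bigoplus_{p\ \mathrm{odd},\ p\leq s}H^{p,\,0}_{BC}(X)$. Its inverse is induced by $e^{-\sigma}$. Since $h^{p,\,0}_{BC}=h^{p,\,0}_A$ on a K\"ahler manifold, equality holds in (\ref{eqn:main}). \hfill $\Box$

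\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:numerical}.} The equalities hold on every K\"ahler manifold. Conversely, suppose that they hold and that $X$ is not K\"ahler. By hypothesis, $h^{p,\,0}_A=h^{p,\,0}_{BC}=0$ for all odd $p\leq n-3$.

If $n$ is even, this contradicts (ii) of Corollary \ref{Cor:non-Kaehler}. If $n$ is odd, every closed holomorphic $(n-2)$-form belongs to $\Tc^{n-2}(\omega)$, so $k(\omega)\geq h^{n-2,\,0}_{BC}$. Part (i) of the same corollary gives $h^{n-2,\,0}_A\geq h^{n-2,\,0}_{BC}+1$, which is again a contradiction. \hfill $\Box$

\section{Applications and examples}\label{section:examples}

\subsection{Case of fourfolds}

\noindent{\it Proof of Theorem \ref{The:fourfolds}.} Part (i) is the case $n=4$ of Theorem \ref{The:numerical}. In (ii), the equalities are necessary by the $\del\delbar$-lemma. Suppose that they hold, that $q\geq 3$ and that $X$ is not K\"ahler.

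We use Proposition \ref{Prop:index} with the {\it odd} integer $m=3$, so that $r=1$ and $J=\{0,\,2\}$. Closed holomorphic $1$-forms inject into $\ker\del/\im\del$, hence $h^{0,\,1}\geq q$. We also have $h^{0,\,0}_A=1$ and $H^{2,\,0}_{BC}(X)\subset\Tc^2(\omega)$. Therefore,
$$\ell_3\ \geq\ q-1-h^{2,\,0}_A+h^{2,\,0}_{BC}\ =\ q-1\ \geq\ 2.$$
In dimension $4$, every element of $\Tc^3(\omega)$ is $d_\omega$-closed. So there exist two linearly independent closed holomorphic $1$-forms $a,\,b$ to which Lemma \ref{Lem:mass} applies.

By (b) of Theorem \ref{The:CZ}, there are metrics $\omega^{(j)}\in{\cal P}(\omega)$ whose masses $M_j$ tend to $+\infty$. A subsequence of $\omega^{(j)}/M_j$ converges weakly to a positive $\del\delbar$-closed $(1,\,1)$-current $T$ of mass $1$. For a $d$-closed $(3,\,3)$-form $\Psi$, the integral $\int_X\omega^{(j)}\wedge\Psi$ does not depend on $j$, so $T$ vanishes on $\Psi$. Lemma \ref{Lem:mass} and the positivity of $T$ give
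\begin{equation}\label{eqn:T-directed}T\wedge a\wedge\bar a=T\wedge b\wedge\bar b=0.\end{equation}
By the Cauchy-Schwarz inequality, this means that on $\{a\neq 0\}$ the current $T$ is the product of $ia\wedge\bar a$ with a positive measure. The same holds for $b$. We will show that $dT=0$, in contradiction with Lemma \ref{Lem:no-current}.

\vspace{1ex}

$\bullet$ {\it Case where $a\wedge b\not\equiv 0$.} By (\ref{eqn:T-directed}), $T$ vanishes wherever $a$ and $b$ are linearly independent. So its support lies in the proper analytic subset $\{a\wedge b=0\}$, and $dT=0$ by Theorem \ref{The:support}.

\vspace{1ex}

$\bullet$ {\it Case where $a\wedge b\equiv 0$.} We recall the Castelnuovo-de Franchis argument, which only requires $a$ and $b$ to be closed. The non-constant meromorphic function $f=b/a$ satisfies $df\wedge a=0$. Resolve its indeterminacies by blow-ups with smooth centres and take the Stein factorisation. This yields a fibration over a compact curve $C$, to which $a$ and $b$ descend as holomorphic forms. So $C$ has genus $\geq 2$, and the fibration is constant on the fibres of the blow-ups. We get a holomorphic map $\pi:X\to C$ with connected fibres $X_t$ such that $a=\pi^\star a_C$ for a holomorphic $1$-form $a_C$.

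Let $C^\circ\subset C$ be the set of regular values of $\pi$ at which $a_C\neq 0$, and let $X^\circ=\pi^{-1}(C^\circ)$. On $X^\circ$, the current $T$ is a measure times $ia\wedge\bar a$. Disintegrating this measure along $\pi$, we get
$${\bf 1}_{X^\circ}T=\int_{C^\circ}h_t\,[X_t]\,d\nu(t),$$
where $\nu$ is a positive measure on $C^\circ$ and $h_t$ is a positive distribution on $X_t$. Let $\chi$ be a test function on $C^\circ$ and $\rho$ a smooth $(2,\,2)$-form on $X$. Since $\pi^\star\chi$ is constant on the fibres,
$$0=\int_XT\wedge\del\delbar(\pi^\star\chi\,\rho)=\int_{C^\circ}\chi(t)\,\bigg(\int_{X_t}h_t\,\del\delbar\rho\bigg)\,d\nu(t).$$
Let $\rho$ range over a countable $C^2$-dense set of forms. We find that $h_t$ is pluriharmonic, hence constant, for $\nu$-almost every $t$. Thus ${\bf 1}_{X^\circ}T$ is an integral, with finite total mass, of $d$-closed currents. It is therefore $d$-closed on $X$.

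The remainder $T-{\bf 1}_{X^\circ}T$ is positive, $\del\delbar$-closed and supported on finitely many fibres. It is $d$-closed by Theorem \ref{The:support}. Hence $dT=0$. \hfill $\Box$

\subsection{Calabi-Yau and holomorphic symplectic manifolds}

\noindent{\it Proof of Proposition \ref{Prop:applications}.} (i)\, By Lemma \ref{Lem:Aeppli}, we have $h^{p,\,0}_A=0$ for all odd $p\leq n-2$. So $X$ is K\"ahler by (ii) of Corollary \ref{Cor:non-Kaehler}. As it has no holomorphic $2$-form, it is projective by Kodaira's embedding theorem.

\vspace{1ex}

(ii)\, Let $n=2l$, let $\Omega$ be a closed non-degenerate holomorphic $2$-form and put $\alpha:=\Omega^{l-1}$. The form $\del\omega\wedge\alpha$ is $\delbar$-closed of bidegree $(n,\,1)$. Since $K_X$ is trivial, $H^{n,\,1}_{\delbar}(X)\simeq H^1(X,\,\Oc_X)=0$. Hence $\del\omega\wedge\alpha=-\delbar\psi_n$ for some $(n,\,0)$-form $\psi_n$, and $d_\omega(\alpha+\psi_n)=0$.

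By Lemma \ref{Lem:mass}, the integral $\int_X\Gamma\wedge\omega'$ is bounded on ${\cal P}(\omega)$, where $\Gamma:=\alpha\wedge\bar\alpha\wedge\omega$. For every non-zero $(1,\,0)$-covector $\xi$, the non-degeneracy of $\Omega$ gives
$$\Gamma\wedge i\xi\wedge\bar\xi=|\alpha\wedge\xi|^2\,\omega_n>0.$$
So $\Gamma\geq c\,\omega^{n-1}$ for some $c>0$, and (b) of Theorem \ref{The:CZ} applies. \hfill $\Box$

\vspace{2ex}

The non-K\"ahler Calabi-Yau manifolds that Sano [San21] constructed in every dimension $n\geq 4$ satisfy $H^p(X,\,\Oc_X)=H^0(X,\,\Omega_X^p)=0$ for $0<p<n$. By (i), they carry no pluriclosed metric. More generally, the vanishing assumptions in (i) are bimeromorphically invariant. So, if a non-Moishezon manifold satisfies them, none of its smooth bimeromorphic models is pluriclosed.

\subsection{Two examples}

The first example shows that, from dimension $4$ on, $k(\omega)$ need not count all the closed holomorphic forms of odd degree smaller than $n$.

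\begin{Ex}{\rm Let $S$ be a Hopf surface with a Gauduchon metric $\omega_S$, and let $A$ be a $2$-dimensional complex torus with a flat metric $\omega_A$. The metric $\omega=\omega_S+\omega_A$ on $X=S\times A$ is pluriclosed. The form $\del\omega_S$ is not $\delbar$-exact on $S$, for otherwise $S$ would be symplectic, whereas $b_2(S)=0$.

Let $a\neq 0$ be a holomorphic $1$-form on $A$. Contracting with a constant vector field on $A$ and restricting to a copy of $S$, we see that $\del\omega\wedge a$ is not $\delbar$-exact on $X$. Since $S$ has no holomorphic form of positive degree, all holomorphic $1$-forms on $X$ come from $A$ and there is no holomorphic $3$-form. Hence $k(\omega)=0$, while $h^{1,\,0}_{BC}(X)=2$.}\end{Ex}

The second example shows that $H^{1,\,0}_A(X)$ cannot be replaced by $H^1(X,\,\Oc_X)$ in (i) of Theorem \ref{The:fourfolds}. It is a variant of the torus bundle constructions of [GP04] and [GGP08].

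\begin{Ex}{\rm In the K3 lattice $L$, choose orthogonal vectors $c_1,\,c_2$ that span a primitive sublattice, with $c_1^2=6$ and $c_2^2=2$. Their orthogonal complement in $L\otimes\R$ has signature $(1,\,19)$. Pick in it a very general vector $w$ with $w^2=4/3$ and put
$$[\sigma]:=\frac{1}{3}\,c_1-w+ic_2,\hspace{5ex}[\kappa]:=\frac{2}{3}\,c_1+w.$$
Then $[\sigma]^2=[\sigma]\cdot[\kappa]=0$ and $[\sigma]\cdot[\bar\sigma]=[\kappa]^2=4$. No non-zero vector of $L$ is orthogonal to $[\sigma]$.

By the surjectivity of the period map, $[\sigma]$ is the class of a holomorphic $2$-form $\sigma$ on a marked K3 surface $S$. This surface has no curves, so $\varepsilon[\kappa]$ is a K\"ahler class for a suitable sign $\varepsilon$ (see [BHPV04, VIII]). By Yau's theorem [Yau78], this class contains a K\"ahler form $\varepsilon\kappa$ such that $\kappa^2=\sigma\wedge\bar\sigma$.

Since $[\sigma+\kappa]=c_1+ic_2$, there is a principal $\C/(\Z+i\Z)$-bundle $Y\to S$ with a connection form $\theta$ such that $d\theta=\sigma+\kappa$. Declaring $\theta$ to be of type $(1,\,0)$ defines an integrable complex structure on $Y$, with $\del\theta=\sigma$ and $\delbar\theta=\kappa$. We get
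$$\del\delbar(\theta\wedge\bar\theta)=\kappa^2-\sigma\wedge\bar\sigma=0,$$
so $i\theta\wedge\bar\theta+\varepsilon\kappa$ is a pluriclosed metric on $Y$.

The threefold $Y$ is simply connected because $c_1,\,c_2$ span a primitive sublattice. In the Leray spectral sequence of $\Oc_Y$, the class of $\bar\theta$ is sent to $[\bar\sigma]\neq 0$, so $H^1(Y,\,\Oc_Y)=0$. However, $\del\delbar\theta=0$ and $\del\theta\neq 0$, so $\theta$ defines a non-zero class in $H^{1,\,0}_A(Y)$. Thus $Y\times\mathbb{P}^1$ is a simply connected {\bf non-K\"ahler} pluriclosed fourfold with $h^{0,\,1}=0$.}\end{Ex}

\vspace{3ex}

\noindent{\bf References.}

\vspace{1ex}

\noindent [AB92]\, L. Alessandrini, G. Bassanelli --- {\it Positive $\del\delbar$-Closed Currents and Non-K\"ahler Geometry} --- J. Geom. Anal. {\bf 2} (1992), 291--316.

\vspace{1ex}

\noindent [Bas94]\, G. Bassanelli --- {\it A Cut-off Theorem for Plurisubharmonic Currents} --- Forum Math. {\bf 6} (1994), 567--595.

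\vspace{1ex}

\noindent [BHPV04]\, W. Barth, K. Hulek, C. Peters, A. Van de Ven --- {\it Compact Complex Surfaces} --- 2nd edition, Springer (2004).

\vspace{1ex}

\noindent [Bis89]\, J.-M. Bismut --- {\it A Local Index Theorem for Non K\"ahler Manifolds} --- Math. Ann. {\bf 284} (1989), 681--699.

\vspace{1ex}

\noindent [Buc99]\, N. Buchdahl --- {\it On Compact K\"ahler Surfaces} --- Ann. Inst. Fourier {\bf 49} (1999), 287--302.

\vspace{1ex}

\noindent [Cav12]\, G. R. Cavalcanti --- {\it Hodge Theory and Deformations of SKT Manifolds} --- arXiv:1203.0493.

\vspace{1ex}

\noindent [CM26]\, D. Conti, L. Marigliano --- {\it Pluriclosed and Balanced Metrics on Compact Complex Manifolds} --- arXiv:2612.39756.

\vspace{1ex}

\noindent [CR23]\, I. Chiose, R. R\u{a}sdeaconu --- {\it Remarks on Astheno-K\"ahler Manifolds, Bott-Chern and Aeppli Cohomology Groups} --- Ann. Global Anal. Geom. {\bf 63} (2023).

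\vspace{1ex}

\noindent [CZ26a]\, S. Chen, F. Zheng --- {\it Fino-Vezzoni Conjecture in Arbitrary Dimension} --- arXiv:2612.25977.

\vspace{1ex}

\noindent [CZ26b]\, S. Chen, F. Zheng --- {\it The Verification of the Streets-Tian Conjecture} --- arXiv:2612.28035.

\vspace{1ex}

\noindent [Dem12]\, J.-P. Demailly --- {\it Complex Analytic and Differential Geometry} --- online book, Institut Fourier (2012).

\vspace{1ex}

\noindent [Gau77]\, P. Gauduchon --- {\it Le th\'eor\`eme de l'excentricit\'e nulle} --- C. R. Acad. Sci. Paris S\'er. A {\bf 285} (1977), 387--390.

\vspace{1ex}

\noindent [GGP08]\, D. Grantcharov, G. Grantcharov, Y. S. Poon --- {\it Calabi-Yau Connections with Torsion on Toric Bundles} --- J. Differential Geom. {\bf 78} (2008), 13--32.

\vspace{1ex}

\noindent [GP04]\, E. Goldstein, S. Prokushkin --- {\it Geometric Model for Complex Non-K\"ahler Manifolds with $SU(3)$ Structure} --- Comm. Math. Phys. {\bf 251} (2004), 65--78.

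\vspace{1ex}

\noindent [Lam99]\, A. Lamari --- {\it Courants k\"ahl\'eriens et surfaces compactes} --- Ann. Inst. Fourier {\bf 49} (1999), 263--285.

\vspace{1ex}

\noindent [Miy74]\, Y. Miyaoka --- {\it K\"ahler Metrics on Elliptic Surfaces} --- Proc. Japan Acad. {\bf 50} (1974), 533--536.

\vspace{1ex}

\noindent [RT26]\, G. Ren, K. Tang --- {\it A K\"ahler Criterion for Compact Pluriclosed Threefolds} --- arXiv:2612.20003.

\vspace{1ex}

\noindent [San21]\, T. Sano --- {\it Examples of Non-K\"ahler Calabi-Yau Manifolds with Arbitrarily Large $b_2$} --- J. Topol. {\bf 14} (2021).

\vspace{1ex}

\noindent [Sch07]\, M. Schweitzer --- {\it Autour de la cohomologie de Bott-Chern} --- arXiv:0709.3528.

\vspace{1ex}

\noindent [Siu83]\, Y.-T. Siu --- {\it Every K3 Surface Is K\"ahler} --- Invent. Math. {\bf 73} (1983), 139--150.

\vspace{1ex}

\noindent [ST10]\, J. Streets, G. Tian --- {\it A Parabolic Flow of Pluriclosed Metrics} --- Int. Math. Res. Not. {\bf 2010}, no. 16, 3101--3133.

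\vspace{1ex}

\noindent [Yau78]\, S.-T. Yau --- {\it On the Ricci Curvature of a Compact K\"ahler Manifold and the Complex Monge-Amp\`ere Equation, I} --- Comm. Pure Appl. Math. {\bf 31} (1978), 339--411.

\end{document}
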